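\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\JK}{\mathcal{J}_K}
\newcommand{\LCH}{LC\mathbb{H}_{st}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Level curves of strips and topological entropy]{Level curves of pseudoholomorphic strips and the topological entropy of Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves proved that exponential homotopical growth of the strip Legendrian contact homology of a pair of Legendrian knots forces every Reeb flow on the ambient contact 3-manifold to have positive topological entropy, with an explicit lower bound. We give a short proof of this theorem with the same bound. One continuation argument produces a pseudoholomorphic strip in each relevant homotopy class, a level curve of this strip is almost a Reeb chord, and chords in different classes yield separated orbits. The proof uses neither Yomdin's theorem nor the compactness theorem for neck stretching, and it perturbs neither the contact form nor the knots.
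\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main structural theorem of \cite{A}, which bounds the topological entropy of all Reeb flows on a contact 3-manifold from below in terms of Legendrian contact homology. We work directly with Bowen's definition of the entropy. For a flow $\phi$ on a closed Riemannian manifold, a set is \emph{$(T,\delta)$-separated} if any two of its points $p\neq p'$ satisfy $\operatorname{dist}(\phi^t p,\phi^t p')>\delta$ for some $t\in[0,T]$. If $n(T,\delta)$ is the largest cardinality of such a set, then
\[
h_{top}(\phi)=\sup_{\delta>0}\ \limsup_{T\to\infty}\frac{\log n(T,\delta)}{T}.
\]

\subsection{Basic definitions and main result}

Throughout, $(Y,\xi)$ is a closed co-oriented contact 3-manifold, and contact forms induce the given co-orientation. A contact form $\lambda$ has a Reeb vector field $X_\lambda$, given by $\lambda(X_\lambda)=1$ and $i_{X_\lambda}d\lambda=0$, whose flow is denoted by $\phi_{X_\lambda}$. The form is \emph{hypertight} if this flow has no contractible periodic orbit.

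Let $\Lambda$ and $\hL$ be disjoint Legendrian knots. A \emph{Reeb chord} from $\Lambda$ to $\hL$ is a trajectory $c:[0,A(c)]\to Y$ with $c(0)\in\Lambda$ and $c(A(c))\in\hL$. The number $A(c)$ is its \emph{action}. The chord is \emph{transverse} if $\phi^{A(c)}_{X_\lambda}(\Lambda)$ and $\hL$ have different tangent lines at its endpoint. By a \emph{class} we mean a homotopy class of paths from $\Lambda$ to $\hL$, the endpoints being free to move on the knots. The other terms in the following statement are recalled in Definitions \ref{def:adapted} and \ref{def:growth}.

\begin{thrm}[{Alves \cite[Theorem 1]{A}}]\label{main}
Let $\lambda_0$ be a hypertight contact form on $(Y,\xi)$ adapted to $(\Lambda,\hL)$, and suppose that $\LCH(\lambda_0,\Lambda\to\hL)$ has exponential homotopical growth with weight $a>0$. Then every smooth contact form $\lambda=f_\lambda\lambda_0$ on $(Y,\xi)$ satisfies
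\[
h_{top}(\phi_{X_\lambda})\ \geq\ \frac{a}{\max f_\lambda}\ >\ 0 .
\]
\end{thrm}

From \cite{A} we take only the definition of the homology that appears in the hypothesis. The results we quote are the basic analytic facts on which such a definition rests: asymptotics, Fredholm theory and gluing. They are stated as (F1)--(F3) in Section \ref{sec:homology}.

\subsection{Related developments}

The proof in \cite{A} localises the volume growth method of Macarini and Schlenk \cite{MS}. It fibres a neighbourhood of $\hL$ by Legendrian knots and moves each fibre to $\hL$ by a small contactomorphism. For almost every fibre it finds chords by approximating $\lambda$ with non-degenerate forms, stretching the neck, and analysing the limit building. It then integrates the number of chords over the fibres, converts area growth into length growth, and applies Yomdin's theorem \cite{Y}. The later criteria for Legendrian knots in \cite{ACH,AP} build on this scheme. Here all these steps are replaced by one coarea inequality and the pigeonhole principle.

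The ideas we use have the following sources. Proposition \ref{prop:strips} is a reduced form of Floer's continuation argument \cite{Fl}, which is also used in \cite{A}. The observation that an almost complex structure without strips is automatically regular appears in \cite{A}; see also \cite{HMS}. Level sets of pseudoholomorphic curves were used as approximate trajectories by Fish and Hofer \cite{FH} and by Prasad \cite{P}, and Lemma \ref{lem:level} is an elementary instance of their idea. The separation of orbits by homotopy classes is familiar from Manning's inequality \cite{Man}. Lemma \ref{lem:entropy} is the analogue for chords of Alves's estimate for periodic orbits \cite[Theorem 1]{Acyl}, which is the closest earlier argument that avoids Yomdin's theorem.

\subsection{Geometric idea of the proof of Theorem \ref{main}}

Let $\rho$ be a class with non-zero homology, all of whose $\lambda_0$-chords have action at most $C$. However we change the almost complex structure on a compact part of the symplectization, some strip in the class $\rho$ survives. We choose a structure for which the directions of $\xi$ are $N$ times more expensive than the direction of $X_\lambda$. The area bound for the strip does not deteriorate as $N$ grows, so one of its level curves must follow $X_\lambda$ closely. This curve crosses the strip, and therefore lies in $\rho$. As $N\to\infty$ we get a $\lambda$-chord in $\rho$ of action at most $C\max f_\lambda$. Finally, two chords of nearly equal action that stay close to each other are homotopic, so exponentially many classes give exponentially many separated orbits.

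\subsection{Structure of the paper}

Section \ref{sec:homology} recalls the homology and proves that strips survive. Section \ref{sec:growth} extracts the chords and proves Theorem \ref{main}. Section \ref{sec:remarks} comments on the scope of the argument.

\section{The strip Legendrian contact homology}\label{sec:homology}

\begin{defi}\label{def:adapted}
A contact form $\lambda_0$ is \emph{adapted} to $(\Lambda,\hL)$ if
\begin{itemize}
\item[(a)] it is hypertight;
\item[(b)] no Reeb chord from $\Lambda$ to itself is trivial in $\pi_1(Y,\Lambda)$, and likewise for $\hL$;
\item[(c)] the Reeb chords from $\Lambda$ to $\hL$ are transverse and meet no periodic Reeb orbit.
\end{itemize}
\end{defi}

We fix such a form. In this section, chords are chords of $\lambda_0$, and they go from $\Lambda$ to $\hL$ unless we say otherwise. By (c), only finitely many have action below a given bound.

\subsection{Pseudoholomorphic strips}

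Write the symplectization as $W=(0,\infty)\times Y$, with coordinate $r$ on the first factor, and put $\theta=r\lambda_0$ and $\omega=d\theta$. The form $\theta$ vanishes on the disjoint cylinders $L=(0,\infty)\times\Lambda$ and $\widehat L=(0,\infty)\times\hL$. The maps $(r,y)\mapsto(\kappa r,y)$ are called \emph{dilations}. Let $J$ be a cylindrical almost complex structure: it is invariant under dilations, satisfies $J(r\partial_r)=X_{\lambda_0}$, and restricts on $\xi$ to a $d\lambda_0$-compatible complex structure $j$.

For $K=[r_-,r_+]\times Y$ with $0<r_-<r_+$, let $\JK$ be the contractible space of $\omega$-compatible almost complex structures that equal $J$ outside $K$. Let $Z=\R\times[0,1]$, with coordinate $z=(s,t)$. A \emph{family} is a smooth map $I:Z\to\JK$, $z\mapsto I_z$, that is constant on $\{|s|\geq1\}$. Elements of $\JK$ are regarded as constant families.

An \emph{$I$-strip from $c$ to $c'$} is a map $u=(r,v):Z\to W$ with
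\[
\partial_su+I_z(u)\,\partial_tu=0,\qquad u(s,0)\in L,\qquad u(s,1)\in\widehat L,
\]
and with the following limits, those of $v(s,\cdot)$ being in $C^\infty$:
\[
\begin{array}{lll}
r\to\infty, & v(s,t)\to c(A(c)t) & \text{as } s\to+\infty,\\
r\to0, & v(s,t)\to c'(A(c')t) & \text{as } s\to-\infty.
\end{array}
\]
The paths $v(s,\cdot)$ and the chords $c,c'$ all lie in one class, the \emph{class of $u$}. The $J$-strips $(\kappa e^{A(c)s},c(A(c)t))$ are called \emph{trivial}. Every other $J$-strip has $\int v^*d\lambda_0=A(c)-A(c')>0$.

Let $\varphi(r)\geq0$ be smooth, bounded and non-decreasing, with $\varphi(r)=r$ on $[r_-,r_+]$. For an $I$-strip we have $u^*d(\varphi\lambda_0)\geq0$, and Stokes' theorem gives
\[
\int_Zu^*d(\varphi\lambda_0)\leq A(c)\sup\varphi .
\]
So the \emph{Hofer energy} of $u$, the supremum of these integrals over $\varphi\leq2r_+$, is at most $2r_+A(c)$. Letting $\sup\varphi$ decrease to $r_+$, we also obtain
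\begin{equation}\label{eq:area}
\int_{u^{-1}(K)}u^*\omega\ \leq\ r_+A(c).
\end{equation}
Again by Stokes' theorem,
\begin{equation}\label{eq:alpha}
\alpha_u(s):=\int_{u(s,\cdot)}\theta\quad\text{is non-decreasing, with}\quad\alpha_u(-\infty)=0,\quad\alpha_u(+\infty)=\infty .
\end{equation}

We use the following standard facts.
\begin{itemize}
\item[(F1)] \emph{Asymptotics} \cite{H,Ab,Ab2}. Let $w=(r,v)$ be a map of finite Hofer energy, holomorphic for a structure in $\JK$, defined either on $[0,\infty)\times S^1$ or on $[0,\infty)\times[0,1]$ with both boundary rays on $L\cup\widehat L$. Either the singularity at $s=\infty$ is removable, or $v(s_k,t)\to x(\ell t)$ in $C^\infty$ for some $s_k\to\infty$, some Reeb trajectory $x$ and some $\ell\neq0$. If this limit is a transverse chord, run in either direction, then $v(s,\cdot)$ converges to it exponentially, and $r$ tends to $\infty$ or $0$ according as $\ell>0$ or $\ell<0$.
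\item[(F2)] \emph{Fredholm theory} \cite[Appendix B]{E}. The linearised equation at a strip $u$ is Fredholm, and $u$ is called \emph{regular} if it is surjective. We write its index as $\ind u+1$, so that $\ind u$ is the expected dimension modulo translations in $s$. The number $\ind u$ is locally constant, is additive when strips break, and vanishes for trivial strips.
\end{itemize}

\subsection{Strip Legendrian contact homology}

The homology is defined in \cite{A} using a cylindrical $J$ for which all $J$-strips are regular. We fix this $J$ from now on. A non-trivial $J$-strip has index at least $1$, because translations and dilations give two independent deformations of it.

For a class $\rho$, consider the $\mathbb{Z}_2$-vector space generated by the chords in $\rho$. The coefficient of $c'$ in $d_Jc$ is the number modulo $2$ of $J$-strips of index $1$ from $c$ to $c'$, counted up to translations and dilations. The homology of $d_J$ is denoted by $\LCH^\rho$, and $\LCH(\lambda_0,\Lambda\to\hL)=\bigoplus_\rho\LCH^\rho$.

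\subsection{Compactness}

Fix $r_0\in(r_-,r_+)$, and call a strip \emph{pointed} if $r(0,0)=r_0$. This condition will take the place of the quotient by translations. Since $\lambda_0$ may have degenerate periodic orbits, we prove the required case of the compactness theorem of \cite{BEHWZ} directly.

\begin{lemma}\label{lem:compact}
Let $\rho$ be a class containing finitely many chords, and let $c,c'\in\rho$. Let $I^n\to I$ be a $C^\infty$-convergent sequence of families, and let $u_n$ be pointed $I^n$-strips from $c$ to $c'$. Then a subsequence converges to a broken strip from $c$ to $c'$ in the class $\rho$. Its levels are one pointed $I$-strip and finitely many, possibly no, non-trivial $J$-strips.
\end{lemma}

\begin{proof}
We use a dilation-invariant metric on $W$ and pass freely to subsequences.

\textbf{Step 1: the gradients are bounded.} The Hofer energies are uniformly bounded. If the gradients were not, rescaling as in \cite{H} would give a non-constant plane of finite energy, or such a half-plane with boundary on $L$ or on $\widehat L$. Its singularity at infinity is not removable, since by exactness spheres and discs have area zero. By (F1) it would contract a periodic orbit, or a chord from one of the knots to itself. This contradicts (a) or (b).

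\textbf{Step 2: local limits are strips.} By Step 1 and elliptic regularity, for any sequence $s_n$ the maps $u_n(\cdot+s_n,\cdot)$, dilated if they leave every compact set, subconverge in $C^\infty_{loc}$ to a map $w$ of finite energy. We call $w$ the limit at $s_n$. Neither end of $w$ is removable, because $L\cap\widehat L=\emptyset$. By (F1), along a sequence at each end the paths $w(s,\cdot)$ project in the limit to a path $x(\ell t)$ from $\Lambda$ to $\hL$. By \eqref{eq:alpha} we have $\int_{w(s,\cdot)}\theta\geq0$ for all $s$, so $\ell>0$ at both ends. The two limits are thus chords in $\rho$. They are transverse, so (F1) shows that $w$ is a strip. In particular, the limit $u$ at $s_n=0$ is a pointed $I$-strip.

\textbf{Step 3: there is $S$ such that $u_n(\{|s|\geq S\})$ avoids $K$ for large $n$.} Otherwise, for some $|s_n|\to\infty$, the limit $w$ at $s_n$ exists without dilation. If $s_n\to+\infty$, the monotonicity of $\alpha_{u_n}$ gives $\alpha_u(s)\leq\alpha_w(0)$ for all $s$. If $s_n\to-\infty$, it gives $\alpha_w(s)\leq\alpha_u(0)$ for all $s$. Both inequalities contradict \eqref{eq:alpha}.

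\textbf{Step 4: breaking.} By Step 3, limits at sequences with $|s_n|\to\infty$ are $J$-strips. On $\{|s|\geq S\}$ the forms $u_n^*d\lambda_0$ are non-negative, and their integrals are bounded by Stokes' theorem and Step 1. Each non-trivial limit takes up at least the smallest positive difference of actions of chords in $\rho$. Hence there is a finite maximal collection of sequences $s_n^k$, diverging from $0$ and from each other, with non-trivial limits. Far from $0$ and from the $s^k_n$ all limits are trivial, so there the projections of $u_n(s,\cdot)$ to $Y$ stay uniformly close to the finite set of chords in $\rho$. By connectedness they stay close to a single chord on each of the remaining intervals. So the limits at $0$ and at the $s_n^k$ have matching ends, and they form the required broken strip.
\end{proof}

\subsection{Existence of strips}

For a smooth path of families $I^\tau$, $\tau\in[0,1]$, let $\M^k(c,c')$ be the space of pairs $(\tau,u)$ in which $u$ is a pointed $I^\tau$-strip of index $k$ from $c$ to $c'$. Its expected dimension is $k+1$. The last fact we quote is the standard gluing theorem at a transverse chord, in its version with a parameter.
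\begin{itemize}
\item[(F3)] \emph{Gluing} (see \cite{EES} and \cite[Appendix B]{E}). Suppose that a broken strip from $c$ to $c'$ has two levels, in either order: a transversely cut out point of $\M^{-1}$ with $0<\tau<1$, and a regular $J$-strip of index $1$. Then the elements of $\M^0(c,c')$ near it form a single open interval, one end of which converges to it.
\end{itemize}

\begin{prop}\label{prop:strips}
Let $\rho$ be a class containing finitely many chords, with $\LCH^\rho\neq0$. Then for every $K$ and every $I\in\JK$ there is an $I$-strip in the class $\rho$.
\end{prop}

\begin{proof}
Suppose there is none. Choose a path of families with $I^0=J$ and $I^1=I$, and consider the spaces $\M^k(c,c')$ for $c,c'\in\rho$.

They have no points with $\tau=1$. At $\tau=0$ they are transversely cut out, since $J$-strips are regular and dilations move $r(0,0)$. For $0<\tau<1$, a pointed strip is non-constant and maps a neighbourhood of $(0,0)$ into the interior of $K$, where $I^\tau_z$ can be varied independently for different $z$. An element of the cokernel of the linearised problem that annihilates all these variations vanishes on an open set, and hence everywhere by unique continuation. By the usual Sard--Smale argument \cite[Chapter 3]{McS}, we can therefore choose the path so that every $\M^k(c,c')$ is a transversely cut out manifold of dimension $k+1$, whose boundary is its part at $\tau=0$.

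In a limit given by Lemma \ref{lem:compact}, the pointed level now has index at least $-1$, and every other level has index at least $1$. So $\M^{-1}(c,c')$ is compact, hence finite, and we may define
\[
Pc=\sum_{c'\in\rho}\#\M^{-1}(c,c')\,c' \pmod 2 .
\]
For the same reason, the only broken limits of $\M^0(c,c')$ are those described in (F3). Adding them gives a compact 1-manifold. Its boundary consists of these broken strips, which are counted by $d_JP+Pd_J$, and of the pointed $J$-strips of index $0$. The latter are trivial, so there is one if $c=c'$ and none otherwise. A compact 1-manifold has an even number of boundary points, so
\[
\mathrm{id}=d_JP+Pd_J .
\]
Every cycle is then a boundary, which contradicts $\LCH^\rho\neq0$.
\end{proof}

\section{Growth rate of $\LCH$ and lower bounds for $h_{top}$}\label{sec:growth}

\begin{defi}\label{def:growth}
Let $\Sigma^C$ be the set of classes $\rho$ such that $\LCH^\rho\neq0$ and every $\lambda_0$-chord in $\rho$ has action at most $C$. The homology has \emph{exponential homotopical growth with weight $a>0$} if there is $b\in\R$ with $\#\Sigma^C>e^{aC+b}$ for all sufficiently large $C$.
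\end{defi}

Fix $\lambda=f\lambda_0$, and write $m=\max f$ and $X=X_\lambda$. Since $d\lambda=f\,d\lambda_0$ on $\xi$, the structure $j$ is also $d\lambda$-compatible. Give $Y$ the metric in which $X$ is a unit normal to $\xi$ and $|\eta|^2=d\lambda(\eta,j\eta)$ for $\eta\in\xi$.

Choose $\varepsilon>0$ smaller than the injectivity radius of $Y$ and than the radii of tubular neighbourhoods of $\Lambda$ and $\hL$. It has the following property.
\begin{itemize}
\item[$(*)$] Two paths $[0,1]\to Y$ from $\Lambda$ to $\hL$ that are pointwise within distance $\varepsilon$ lie in the same class.
\end{itemize}
Indeed, shortest geodesics between corresponding points give a homotopy whose endpoints stay in the tubular neighbourhoods, and each intermediate path can be extended to the knots by normal segments.

\subsection{From level curves to Reeb chords}

\begin{lemma}\label{lem:level}
For every $\rho\in\Sigma^C$ and every integer $N\geq2$ there is a smooth path $\gamma:[0,\ell]\to Y$ in the class $\rho$ with
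\begin{equation}\label{eq:approx}
\ell+N\int_0^\ell|\dot\gamma-X(\gamma)|^2\,dt\ \leq\ \frac{N+1}{N-1}\,mC .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the strip.} Use the product coordinates $(\sigma,y)$ on $W$, where $\sigma=r/f(y)$. In these coordinates $\theta=\sigma\lambda$, so $\omega=d\sigma\wedge\lambda+\sigma\,d\lambda$. On $U=\{1/N\leq\sigma\leq1\}$ define an almost complex structure by
\[
I(\sigma\partial_\sigma)=NX,\qquad I|_\xi=j .
\]
It is $\omega$-compatible. Take $r_-<(\min f)/N$ and $r_+=(1+1/N)m$. Then $U$ lies in the interior of $K$, so $I$ extends to an element of $\JK$. Proposition \ref{prop:strips} gives an $I$-strip $u$ in the class $\rho$, and by \eqref{eq:area}
\begin{equation}\label{eq:areaU}
\int_{u^{-1}(U)}u^*\omega\ \leq\ (1+1/N)\,mC .
\end{equation}
Let $q=\sigma\circ u$, and let $v$ be the $Y$-component of $u$.

\textbf{Step 2: a level curve crosses the strip.} The function $q$ tends to $0$ and $\infty$ at the two ends of $Z$. Almost every $x\in[1/N,1]$ is a regular value of both $q$ and $q|_{\partial Z}$. For such $x$, the set $\Gamma_x=q^{-1}(x)$ is a compact 1-manifold with boundary on $\partial Z$. Orient it as the boundary of $\{q\leq x\}$. Along $\R\times\{0\}$, the function $q$ crosses the value $x$ upwards at the initial points of $\Gamma_x$ and downwards at its terminal points. So this line contains one more initial point than terminal points, and some component $\beta_x$ of $\Gamma_x$ runs from $\R\times\{0\}$ to $\R\times\{1\}$. Since $Z$ is convex, $v\circ\beta_x$ lies in $\rho$.

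\textbf{Step 3: the coarea inequality.} Let $e$ be a positive tangent vector to $\Gamma_x$. Then $(-ie,e)$ is a positive basis of $TZ$, with $dq(e)=0$ and $dq(-ie)>0$. Write $du(e)=pX+\eta$ with $\eta\in\xi$. The Cauchy--Riemann equation gives
\[
du(-ie)=-I(pX+\eta)=\frac{px}{N}\,\partial_\sigma-j\eta .
\]
Hence $p>0$, and we scale $e$ so that $p=1$. Then
\[
u^*\omega(-ie,e)=\frac xN+x|\eta|^2,\qquad (dq\wedge v^*\lambda)(-ie,e)=\frac xN ,
\]
so that $u^*\omega=(1+N|\eta|^2)\,dq\wedge v^*\lambda$ along $\Gamma_x$. By Fubini's theorem and \eqref{eq:areaU},
\[
\int_{1/N}^1\left(\int_{\Gamma_x}(1+N|\eta|^2)\,v^*\lambda\right)dx\ \leq\ (1+1/N)\,mC .
\]
For some $x$ as in Step 2, the inner integral is therefore at most $\frac{N+1}{N-1}mC$. Its integrand is positive, so the same bound holds for the integral over $\beta_x$. Let $\gamma$ be the path $v\circ\beta_x$, parametrised so that $\lambda(\dot\gamma)=1$. Then $\eta=\dot\gamma-X(\gamma)$, and this bound is \eqref{eq:approx}.
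\end{proof}

\begin{prop}\label{prop:chords}
Every class $\rho\in\Sigma^C$ contains a Reeb chord of $\lambda$ of action at most $mC$.
\end{prop}

\begin{proof}
Let $\gamma_N:[0,\ell_N]\to Y$ be the paths of Lemma \ref{lem:level}. By \eqref{eq:approx} and the Cauchy--Schwarz inequality, $\limsup\ell_N\leq mC$ and $\int|\dot\gamma_N-X(\gamma_N)|\,dt\to0$. Embed $Y$ in a Euclidean space and put $g_N(t)=\gamma_N(\ell_Nt)$. Uniformly for $t\in[0,1]$,
\[
g_N(t)=g_N(0)+\ell_N\int_0^tX(g_N(t'))\,dt'+o(1).
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $\ell_N\to\ell\leq mC$ and $g_N\to g$ uniformly. The limit satisfies $\dot g=\ell X(g)$ and joins $\Lambda$ to $\hL$. As the knots are disjoint, $\ell>0$. So $g$ is a reparametrised chord of action $\ell$, and it lies in $\rho$ by $(*)$.
\end{proof}

\subsection{Positivity of the topological entropy}

\begin{lemma}\label{lem:entropy}
Let $\nu(T)$ be the number of classes that contain a Reeb chord of $\lambda$ of action at most $T$. Then
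\[
\nu(T)\ \leq\ \lceil 2T/\varepsilon\rceil\; n(T,\varepsilon/2).
\]
\end{lemma}

\begin{proof}
Choose one such chord in each of these classes. Sort the chosen chords by action into $\lceil2T/\varepsilon\rceil$ groups, so that actions within a group differ by at most $\varepsilon/2$. Consider two chords of one group, with initial points $p,p'$ and actions $\ell,\ell'$. Suppose that the orbits of $p$ and $p'$ stay within distance $\varepsilon/2$ during $[0,T]$. Since $|X|=1$, for all $t\in[0,1]$ we then have
\[
\operatorname{dist}(\phi_X^{\ell t}p,\phi_X^{\ell't}p')\leq\varepsilon/2+|\ell-\ell'|\leq\varepsilon .
\]
By $(*)$ the two chords lie in the same class, so they coincide. Thus the chords of a group have distinct initial points, and these form a $(T,\varepsilon/2)$-separated set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:chords}, $\nu(T)\geq\#\Sigma^{T/m}>e^{aT/m+b}$ for large $T$. Lemma \ref{lem:entropy} then gives
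\[
h_{top}(\phi_{X_\lambda})\ \geq\ \limsup_{T\to\infty}\frac1T\log\frac{e^{aT/m+b}}{\lceil2T/\varepsilon\rceil}\ =\ \frac am\ =\ \frac{a}{\max f_\lambda}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof shows that Theorem \ref{main} also holds when $f_\lambda$ is only of class $C^2$. To see this, approximate $f_\lambda$ in $C^2$ by smooth functions. The Reeb vector fields converge in $C^1$, so by $(*)$ the conclusion of Proposition \ref{prop:chords} passes to the limit. Lemma \ref{lem:entropy} holds for any $C^1$ vector field once the metric is scaled so that $|X|\leq1$. For the criterion based on cylindrical contact homology, this regularity was reached in \cite{Acyl}.

The argument depends on the growth being homotopical, as it is in the hypothesis of Theorem \ref{main}. It does not give the criterion of \cite{ACH}, which counts the dimension of the homology without regard to classes. Nor does it give the exponential growth of the length of $\phi^t_{X_\lambda}(\Lambda)$, which is an intermediate step in \cite{A}. The construction of examples satisfying the hypothesis \cite[Theorem 2]{A} is a separate matter, which we have not revisited.

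\end{document}
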